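# Escaping a Horde

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the pursuit–escape game of Abel et al., a unit-speed *escaper* inside a region tries to reach the boundary at a positive distance from every *pursuer*. The pursuers have speed $r$ and stay outside. We solve the game exactly for any number $k$ of pursuers confined to the boundary curve, a restriction that costs nothing for convex regions. The escaper wins if and only if there is a finite *threat tree* whose leaves wind $q$ times around the boundary and number more than $qk$. This gives min–max formulas for the critical speed ratio and for the number of pursuers needed. From it we obtain a fully polynomial-time approximation scheme for simple polygons, with $k\ge2$ part of the input. The previous scheme was pseudopolynomial and required constant $k$. For general domains in any dimension, we give a formula that determines the critical speed ratio within a constant factor for every fixed $k$. We also show that dividing the boundary among the pursuers can waste a factor $\Omega(k)$ in speed.

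## 1 Introduction

How many zombies does it take to keep one human inside a building? Each zombie could guard its own stretch of wall, but a horde can do better. Its members can trade duties, and can even circulate around the building so that an unguarded stretch always stays far from the human. We determine exactly what such cooperation achieves.

**Related work: Pursuit–escape.** Abel, Akitaya, Demaine, Demaine, Hesterberg, Ku, and Lynch [A+20] formalized the game, which generalizes Guy's puzzle about a boat on a circular lake. For one pursuer, they solved the disk, equilateral triangle, and square. They also showed that the critical speed ratio of a polygon is within a factor $10.9$ of $\max d_z(p,q)/d_h(p,q)$. Here $d_z$ and $d_h$ are the pursuer and escaper distances between boundary points.

For several pursuers they gave sufficient conditions for each side to win, hardness results on graphs, and a pseudopolynomial approximation scheme for $k=O(1)$. That scheme searches the joint positions of all players. They asked for a constant-factor formula for two or $O(1)$ pursuers (Open Problem 5), and for the exact number of pursuers needed when $r=1$ (Open Problem 6). They also asked whether the best partition of the boundary is optimal up to a constant (Section 8.3).

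**Related work: Guarding.** In *perimeter defense*, defenders on a convex curve face intruders from outside. Shishika and Kumar [SK19] solve the game for one or two defenders against one intruder, and handle larger teams by assignment. Otte and Groß [OG26] treat many defenders in a special case on a cylinder. In convex reach–avoid games, coalitions of bounded size suffice by Helly's theorem [ZJ26]. The guarding game on graphs is NP-hard even when the intruder moves in a tree [F+11].

**Our results.** Write $r_k^*$ for the critical speed ratio with $k$ pursuers. In the *moat model*, the pursuers stay on the boundary curve.

- Section 3 solves the moat model for every $k$, every $r$, and every escaper domain (Theorem 3.1). This answers Open Problem 6 of [A+20] in that model, at all speeds. As an example, we find the asymptotic number of pursuers needed for the circular lake as $r\to1$.
- Section 4 approximates $r_k^*$ within a factor $1+\varepsilon$ for a simple polygon in the moat model (Theorem 4.1). The time is polynomial in the bit length of the input and in $1/\varepsilon$, uniformly over all $k\ge2$.
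- Section 5 treats general domains, including the exteriors of nonconvex polygons and polyhedra. We prove $\omega_k/(2k)\le r_k^*\le48k\,\omega_k$, where
$$\omega_k=\sup_{\text{distinct exits }x_0,\dots,x_k}\ \min_{i<j}\frac{d_z(x_i,x_j)}{d_h(x_i,x_j)}.$$
This answers Open Problem 5. The lower bound is tight up to a constant, and the example showing this answers the partition question negatively.

**Techniques.** The joint position of the pursuers has $k$ dimensions, but we show that their winning positions are cut out by constraints of the form "this arc contains at least $m$ pursuers". Static systems of this kind are classical in cyclic scheduling [BOR80], and their tractability is related to that of max-closed constraints [JC95]. Our point is that this class of constraints survives adversarial play. The delayed updates in Section 5 extend the "fringe" idea of [A+20] to all scales at once.

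## 2 Model

We follow [A+20]. The escaper moves with speed at most $1$ in a domain $D_h$, and $k\ge1$ pursuers move with speed at most $r>0$ in a domain $D_z$. In each domain any two points are joined by a shortest path, and $d_h,d_z$ denote the resulting metrics. The *exits* form a nonempty set $X\subseteq D_h\cap D_z$. The escaper chooses a starting point first. A strategy's motion up to time $t$ may depend only on the opponent's motion up to time $t$.

The *escaper wins* if, for some $\eta>0$, some strategy always reaches an exit at $d_z$-distance at least $\eta$ from all pursuers. The *pursuers win* if, for every $\eta>0$, some strategy prevents this. We define $r_k^*$ as the infimum of the speeds at which the pursuers win.

Our escaper strategies consist of finitely many *legs*. Each leg is a path chosen from the pursuers' positions at its start. Such a strategy has a well-defined play against every pursuer strategy, so if it wins, the pursuers do not. It still wins if each leg is announced to the pursuers as it begins.

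In the *moat model*, $D_z$ is a closed curve of length $L$, with an $L$-periodic arc-length parameterization $\gamma:\mathbb R\to D_z$. For a convex planar region, allowing the pursuers into the exterior changes nothing, because they can project their motion onto the region without increasing their speed.

## 3 Exact Solution in the Moat Model

### 3.1 Threat Trees

**Definition.** A *threat tree* is a finite plane tree with $m\ge2$ leaves, each of whose nodes is placed at a point of $D_h$. Nodes may coincide, and edges may cross in $D_h$. The length of an edge is the $d_h$-distance between its ends. List the leaves in cyclic order as $v_1,\dots,v_m$, with $v_{i+m}=v_i$. They carry increasing real *labels* $s_i$ such that
$$\gamma(s_i)=v_i\in X,\qquad s_{i+m}=s_i+qL$$
for a positive integer $q$. The $i$th *gap* is $g_i=s_{i+1}-s_i$, and $\ell_i$ is the length of the tree path from $v_i$ to $v_{i+1}$. The tree is *$r$-valid* if $g_i>r\ell_i$ for all $i$.

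**Theorem 3.1 (min–max theorem).** *In the moat model, the escaper wins against $k$ pursuers of speed $r$ if some $r$-valid threat tree has $m>qk$. Otherwise the pursuers win. Hence the least number of pursuers that win at speed $r$ is*
$$\Big\lceil\,\sup_{r\text{-valid trees}}\frac mq\,\Big\rceil,\qquad\text{and}\qquad r_k^*=\sup_{\text{trees with }m>qk}\ \min_i\frac{g_i}{\ell_i}.$$

We take $\sup\emptyset=0$. A tree with one edge and $q=1$ recovers the one-pursuer lower bound $d_z/d_h$ of [A+20].

We use the following rooted form of validity. Choose a nonleaf root on the path from $v_m$ to $v_1$, subdividing an edge if necessary. Let $\lambda$ denote distance in the tree. If the leaves below a node $u$ are $v_i,\dots,v_j$, put
$$I_u=[\,s_i-r\lambda(u,v_i),\ s_j+r\lambda(u,v_j)\,],\qquad m_u=j-i+1.$$
The tree is $r$-valid exactly when the following two conditions hold.

- **(V1)** For each node $u$, the intervals $I_c$ of its children, each widened by $r\,d_h(u,c)$ on both sides, are disjoint and in order. Their convex hull is then $I_u$.
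- **(V2)** The interval of the root has length less than $qL$.

### 3.2 Escaper Strategy

A *lift* of a pursuer is a number $s$ such that the pursuer is at $\gamma(s)$. We count lifts with multiplicity.

**Lemma 3.2.** *Suppose a threat tree has $m>qk$, and numbers $\eta_i=\eta_{i+m}>0$ satisfy $g_i>r\ell_i+\eta_i+\eta_{i+1}$ for all $i$. Then the escaper can reach some leaf $v_i$ with no pursuer within distance $\eta_i$.*

*Proof.* Widen each $I_u$ by $\eta_i$ on the left and $\eta_j$ on the right, where $v_i,\dots,v_j$ are its leaves. Conditions (V1) and (V2) still hold. The escaper starts at the root and maintains the following invariant: on arrival at $u$, the interval $I_u$ contains fewer than $m_u$ lifts.

By (V2), the root interval contains at most $qk<m$ lifts. At an internal node $u$, condition (V1) gives a child $c$ whose interval, widened by $r\,d_h(u,c)$, contains fewer than $m_c$ lifts. The escaper runs to $c$. No other lift can reach $I_c$ in that time. At a leaf $v_i$, the invariant says that $[s_i-\eta_i,s_i+\eta_i]$ contains no lift. ∎

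Every $r$-valid tree admits such numbers $\eta_i$. This proves the first assertion of Theorem 3.1.

### 3.3 Pursuer Strategy

A *demand* is a tuple $(h,a,b,m)$ obtained by finitely many applications of the rules below. It is meant to say that, when the escaper is at $h$, the interval $[a,b]$ must contain at least $m$ lifts.

- **Exit.** If $\gamma(s)\in X$, then $(\gamma(s),s,s,1)$ is a demand.
- **Move.** From $(h,a,b,m)$ obtain $(h',a',b',m)$, whenever $a'\le a-r\,d_h(h,h')$ and $b'\ge b+r\,d_h(h,h')$.
- **Join.** From $(h,a,b,m)$ and $(h,a',b',m')$ with $b<a'$, obtain $(h,a,b',m+m')$.

A demand is *overloaded* if $b-a<qL$ and $m>qk$ for some positive integer $q$. The derivation of an overloaded demand, truncated at its last Join, is an $r$-valid threat tree with $m>qk$. Indeed, by induction each $I_u$ lies in the interval of the demand derived at $u$, which gives (V1) and (V2).

It remains to show that the pursuers win if no demand is overloaded. Describe their position by a *configuration*: a nondecreasing sequence $(z_i)_{i\in\mathbb Z}$ of all their lifts, so that $z_{i+k}=z_i+L$. Say that $z$ *obeys* $(h,a,b,m)$ if
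$$z_i<a\ \Longrightarrow\ z_{i+m}\le b\qquad\text{for all }i.\tag{1}$$
Let $W(h)$ be the closed set of configurations that obey all demands at $h$. If $h=\gamma(s)$ is an exit, then every $z\in W(h)$ has a term equal to $s$. To see this, apply (1) to the last term below $s$.

**Lemma 3.3.**

1. *If no demand is overloaded, then every $W(h)$ is nonempty.*
2. *For all $h,h'$ and $z\in W(h)$, some $z'\in W(h')$ satisfies $\|z-z'\|_\infty\le r\,d_h(h,h')$.*
3. *Along a path $p(t)$ of speed at most $\sigma$ on a compact time interval, any $z\in W(p(t_0))$ extends to a motion $z(t)\in W(p(t))$ of speed at most $r\sigma$.*

*Proof.* For a configuration $y$ and a point $h$, define
$$y^h_j=\inf\big(\{y_j\}\cup\{\,b:(h,a,b,m)\text{ is a demand and }y_{j-m}<a\,\}\big).$$
We claim that $y^h\in W(h)$ whenever these infima are finite. The sequence $y^h$ is nondecreasing because $y$ is. It satisfies $y^h_{j+k}=y^h_j+L$ because the set of demands is invariant under translation by $L$.

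Now let $(h,a,b,m)$ be a demand with $y^h_i<a$. If $y_i<a$, then $y^h_{i+m}\le b$ by definition. Otherwise some demand $(h,a_0,b_0,m_0)$ has $y_{i-m_0}<a_0$ and $b_0<a$. Join gives the demand $(h,a_0,b,m_0+m)$, so again $y^h_{i+m}\le b$. This proves the claim.

For part 1, take $y_j=jL/k$. A demand that is not overloaded has $m\le k((b-a)/L+1)$. Thus $y_{j-m}<a$ implies $b>y_j-L$, and $y^h$ is finite.

For part 2, put $\delta=r\,d_h(h,h')$, $y_j=z_j+\delta$, and $z'=y^{h'}$. Clearly $z'_j\le z_j+\delta$. Suppose $(h',a,b,m)$ is a demand with $y_{j-m}<a$. Since $z$ obeys $(h,a-\delta,b+\delta,m)$, we get $z_j\le b+\delta$. Hence $z'_j\ge z_j-\delta$.

For part 3, apply part 2 along finer and finer subdivisions, and interpolate linearly. The resulting motions are $r\sigma$-Lipschitz, and their distance from the closed set $W(p(t))$ tends to zero. The Arzelà–Ascoli theorem supplies the required limit. ∎

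*Proof of Theorem 3.1.* Suppose no $r$-valid tree has $m>qk$, so that no demand is overloaded. Fix $\delta>0$, and let $h(t)$ be the escaper's path. Using Lemma 3.3, choose successively $z^{(i)}\in W(h(i\delta))$ with $\|z^{(i+1)}-z^{(i)}\|_\infty\le r\delta$. The pursuers wait at $z^{(0)}$ until time $\delta$. They then move linearly so as to be at $z^{(i)}$ at time $(i+1)\delta$. This strategy respects the speed limit and uses only the past.

Suppose $h(t)$ is an exit, where $i\delta\le t\le(i+1)\delta$. The pursuers are within $r\delta$ of $z^{(i)}$, which is within $r\delta$ of a member of $W(h(t))$. So some pursuer is within $2r\delta$ of the exit. Since $\delta$ is arbitrary, the pursuers win. ∎

### 3.4 Disk

The theorem lets us prove that pursuers win without designing their strategy.

**Corollary 3.4.** *As $r\downarrow1$, the least number of pursuers that can guard a disk is $(1+o(1))\,\pi/\sqrt{24(r-1)}$.*

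*Proof.* Take the unit disk, and let $\theta\in(0,2\pi)$ solve $\theta=2r\sin(\theta/2)$. Then $\theta=(1+o(1))\sqrt{24(r-1)}$.

If $k\theta<\pi$, choose $\theta'>\theta$ with $k\theta'<\pi$. Connect the boundary points at angles $0,\theta',\dots,k\theta'$ by a path of chords, and attach a leaf to each by an edge of length zero. The first $k$ gaps are valid because $\theta'>2r\sin(\theta'/2)$. The last is valid because $2\pi-k\theta'>k\theta'$. Since $m=k+1$ and $q=1$, the escaper wins.

Conversely, take any $r$-valid tree. Each gap satisfies $g_i>2r|\sin(g_i/2)|$, so $g_i>\theta$. Let $A_i$ be the integral of $x\,dy-y\,dx$ along the tree path from $v_i$ to $v_{i+1}$. Every edge is traversed once in each direction, so $\sum_iA_i=0$.

We have $|A_i|\le\ell_i\le g_i$. Closing the path by the boundary arc gives a curve of length at most $2g_i$, so also $A_i=g_i+O(g_i^2)$. Therefore
$$2\pi q=\sum_{i=1}^m(g_i+A_i)\ge(2-o(1))\,\theta\cdot\#\{i:g_i\le\sqrt\theta\}.$$
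At most $2\pi q/\sqrt\theta$ gaps exceed $\sqrt\theta$. Thus $m/q\le(1+o(1))\pi/\theta$. ∎

A pursuer that guards a fixed arc alone can cover an angle of at most $\theta$. So cooperation asymptotically halves the number of pursuers.

## 4 Fully Polynomial-Time Approximation Scheme

**Theorem 4.1 (approximation scheme).** *Let $P$ be a simple $n$-gon with integer coordinates in $[0,N]$, and let $D_h=P$ and $D_z=X=\partial P$. Given $P$, $k\ge2$, and $\varepsilon>0$, we can compute $r_k^*$ within a factor $1+\varepsilon$ in time polynomial in $n$, $\log N$, and $1/\varepsilon$.*

Throughout this section, "polynomial" refers to these three parameters. The constants $C$ and those in $O(\cdot)$ are absolute, and $\varepsilon$ is sufficiently small in terms of them.

We have $1\le r_k^*\le r_1^*\le(nN)^{O(1)}$ [A+20, Sections 8.4 and 6.2]. If $k\ge n$, then $r_k^*=1$, because each edge can have its own pursuer following the point nearest to the escaper. So assume $k<n$, and fix a rational $r$ in the above range. We will test approximately whether $r<r_k^*$.

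A threat tree can be very large and can involve exponentially different scales. We first confine its leaves, then move its nodes to a small set of points, and finally search for it by dynamic programming.

### 4.1 Restricting to Exits near Vertices

Let $\nu(x)$ be the Euclidean distance from $x$ to the nearest vertex of $P$.

**Lemma 4.2.** *At most two edges come within $d_h$-distance $\nu(x)/3$ of a point $x\in P$.*

*Proof.* This is clear at a vertex. Otherwise, the edges that meet the open disk of radius $\nu(x)$ around $x$ cross it as disjoint chords. The component of $x$ in the intersection of $P$ with this disk is convex. Each of its bounding chords within $\nu(x)/3$ of $x$ cuts off an arc of more than $120^\circ$, and these arcs do not overlap. ∎

Because $r\ge1$, *every gap of an $r$-valid tree contains a vertex of $P$ in its interior*. Otherwise its two leaves would lie on one edge, with $g_i=d_h(v_i,v_{i+1})\le\ell_i$.

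Put
$$U=L/r,\qquad K=\varepsilon^{-6},\qquad X_0=\{x\in\partial P:\nu(x)\le KU\}.$$
Thus $U$ is the time a pursuer needs for one lap.

**Lemma 4.3.** *If some $(1+C\varepsilon)r$-valid tree has $m>qk$, then so does some $r$-valid tree with all its leaves in $X_0$.*

*Proof.* Suppose not. Then the sets $W(h)$ for exit set $X_0$ and speed $r$ are nonempty. We will show that pursuers of speed $r'=(1+O(\varepsilon))r$, told each leg as it begins, can have a pursuer within $\varepsilon\nu(x)$ of every $x\in\partial P$ that the escaper visits.

This gives a contradiction. Set $\eta_i=\varepsilon\min(g_{i-1},g_i)$ in the given tree. Every gap contains a vertex, so $\eta_i\ge\varepsilon\nu(v_i)$. For large $C$ we have $g_i>r'\ell_i+\eta_i+\eta_{i+1}$, so Lemma 3.2 applies at speed $r'$.

**Epochs.** Divide time into epochs of length $T=\varepsilon^{-4}U$. Between epochs, with the escaper at $h$, the pursuers are in one of two states.

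- *Tracking:* their configuration is in $W(h)$.
- *Posted:* every boundary point within $d_h$-distance $U$ of $h$ has a pursuer within distance $2T$.

An epoch that starts with the escaper at $h_0$ will end in the tracking state if $\nu(h_0)\le KU/2$, and in the posted state otherwise. The same rule chooses the initial state. An initial posted state exists by Lemma 4.2, since $k\ge2$.

In an epoch that starts and ends tracking, the pursuers follow Lemma 3.3(3). Every boundary point that the escaper visits lies in $X_0$ and is guarded exactly.

In every other epoch, $\nu(h_0)\ge KU/2-T$. It therefore suffices to keep a pursuer within $4T$ of every visited boundary point. If such an epoch starts or ends tracking, then also $\nu(h_0)\le KU/2+T$, so all boundary points within $O(T)$ of $h_0$ lie in $X_0$.

**Coordinates.** Call the at most two edges given by Lemma 4.2 at $h_0$ the *walls*. Choose coordinates $(u,w)$ with origin $h_0$ in which the walls are level sets of $w$. Cartesian coordinates will do unless there are two nonparallel walls. In that case their lines meet at a point $o$ with $|o-h_0|\ge\nu(h_0)$. We then use polar coordinates around $o$, with the angle scaled by $|o-h_0|$.

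The part of $P$ around $h_0$ with $|u|,|w|\le2T$ is a coordinate rectangle $R=[-2T,2T]\times[w^-,w^+]$. On $R$, the coordinates distort lengths by a factor $1+O(\varepsilon)$. The escaper stays in $R$ during the epoch. Call a point $(0,w^\pm)$ a *post* if it lies on a wall. Every point of $R\cap\partial P$ is within $2T$ of the post on its wall.

By Lemma 3.3(3), any member of $W(h_0)$ extends to a $(1+O(\varepsilon))r$-Lipschitz map $w\mapsto f(w)\in W((0,w))$. Evaluating $f$ at the escaper's current $w$-coordinate gives $k$ moving *targets*. Let $r_1=(1+O(\varepsilon))r$ be the resulting bound on their speed. If a post is in $X_0$, then one fixed target *serves* it: this target is at the post whenever the escaper is on that wall. We take $r'\ge r_1+\varepsilon r$, so an otherwise idle pursuer can catch any target within time $U/\varepsilon$.

**Occupying the posts.** In time $O(U)$ we first bring distinct pursuers to the posts.

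Suppose the epoch starts posted. A post within distance $U$ of $h_0$ has a pursuer within $2T$, who runs to it. Two posts get different pursuers in this way, because both arcs between them contain a vertex and so are longer than $4T$. To any other post we send an unused pursuer. It arrives within time $U/2$, before the escaper can reach that wall.

Suppose the epoch starts tracking. Choose $f(0)$ to be the current configuration. If no target serves two posts, each serving pursuer runs straight to its post. By the Lipschitz bound, it arrives no later than the escaper can reach the wall. If one target serves both posts, its pursuer follows $f$ until a second pursuer has occupied one post. It then runs straight to the other.

If the epoch is to end posted, the pursuers now stand still.

**Resuming tracking.** Otherwise, fix a map $f$ as above. Let a pursuer stand at a post served by the target $f_i$, and let $a=f_i(w^\pm)$ be the corresponding lift of the post. At time $t$ after this stage begins, the pursuer stands at the point of $[a-\varepsilon rt,a+\varepsilon rt]$ nearest to $f_i(w)$. This keeps the post occupied whenever the escaper is on its wall. Once the pursuer meets the target, it follows the target.

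If they have not met by $t=2U/\varepsilon^2$, then $|f_i(w)-a|>2L/\varepsilon$. The escaper then needs time more than $2L/(\varepsilon r_1)>U/\varepsilon$ to reach the wall. This is enough for the pursuer to catch the target freely.

If one target serves both posts, only one posted pursuer does this. The other waits at its post until the first has finished. All remaining pursuers then catch the remaining targets. After time $O(U/\varepsilon^2)$, the configuration lies in $W((0,w))$, where the escaper is at $(u,w)$ and $|u|=O(U/\varepsilon^2)$.

Finally, the pursuers track a virtual escaper that starts at $(0,w)$. It copies the real escaper's motion in coordinates, while reducing the difference in $u$ at rate $\varepsilon$. Its speed is $1+O(\varepsilon)$. Whenever the real escaper is on a wall, the virtual one is on the same wall within distance $4T$. The two coincide after time $O(U/\varepsilon^3)<T$, so the epoch ends in the tracking state. ∎

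### 4.2 Discrete Trees

Put
$$\alpha=\varepsilon/K,\quad\theta=\varepsilon\alpha,\quad\beta=\varepsilon\theta,\quad\tau=\frac1{10Nr},\quad\varphi(x)=\max(\tau,\nu(x)).$$
Nonadjacent edges are at least $1/(2N)$ apart, and if $P$ is a triangle, its inradius is at least $1/(4N)$. So no disk of radius $\tau$ meets three edges, and Lemma 4.2 holds with $\varphi$ in place of $\nu$. The function $\varphi$ is $1$-Lipschitz, and $r\varphi\le KL$ on $X_0$.

Refine a quadtree around the vertices until each square has diameter at most $\beta\varphi(x)$ at each of its points $x$. There are polynomially many levels, with $O(n/\beta^2)$ squares on each. Intersect the squares with a triangulation of $P$ to obtain convex *cells*, and let $H$ contain one rational point from each cell. A *piece* is an interval $I\subset\mathbb R$ that $\gamma$ maps bijectively onto the part of an edge in one square.

Consider pieces $I,J$ with $\max I\le\min J$ and $\max J-\min I<L$. Call $(I,J)$ a *shortcut* if, for some $s\in I$ and $s'\in J$, the segment $\gamma(s)\gamma(s')$ lies in $P$ and is shorter than $(s'-s)/r$. In this test we evaluate $s'-s$ with each edge length rounded down to a rational, with relative error at most $\varepsilon$. The test is then a first-order sentence with rational coefficients and $O(1)$ real variables. Such sentences are decidable in polynomial time [Ren92].

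For $h\in H$, put
$$D(h,I)=d_h(h,\gamma(\min I))+|I|,\qquad\Delta=2r\big(D(h,I)+D(h,J)\big).$$
The *axioms* are the tuples
$$(h,\ \min I-\Delta,\ \max J+\Delta,\ m),$$
where either $I=J$ and $m=1$, or $(I,J)$ is a shortcut and $m=2$.

Every axiom is a demand. For $m=1$, use Exit and Move. For $m=2$, move the Exit demand of $s'$ to $\gamma(s)$, join it to that of $s$, and move the result to $h$. Up to translation by $L$, there are polynomially many axioms.

To make later arithmetic exact, widen each axiom by at most $\beta r\tau$ so that its endpoints are dyadic multiples of $L$. For $h,h'\in H$, also choose a symmetric dyadic multiple $\rho(h,h')$ of $L$ between $r\,d_h(h,h')$ and $(1+\varepsilon)r\,d_h(h,h')$. All these numbers have polynomially many bits and can be found in polynomial time.

**Lemma 4.4.** *Suppose some $(1+C\varepsilon)r$-valid tree with leaves in $X_0$ has $m>qk$. Then there is a rooted ordered binary tree with nodes in $H$ and the following properties.*

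1. *Its leaves $h_1,\dots,h_p$ carry axioms $(h_i,a_i,b_i,m_i)$ with $\sum_im_i>qk$.*
2. *Put $h_{p+1}=h_1$, $a_{p+1}=a_1+qL$, and $G_i=a_{i+1}-b_i$. For each $i$, the path from $h_i$ to $h_{i+1}$ has $\rho$-length less than $(1-\varepsilon)G_i$.*

*Proof.* Call a gap *thin* if $g_i<\alpha r\varphi(v_i)$, and *thick* otherwise. A thin gap is shorter than $\varepsilon L$.

**Thin gaps are isolated.** Let $g_i$ be thin, and let $g$ be an adjacent gap. If $g+g_i<L/2$, then their three leaves lie on three different edges, because each gap contains a vertex and every edge has length at most $L/2$. Lemma 4.2 then gives $g+g_i>r\varphi(v_i)/3$. Otherwise $g+g_i\ge L/2\ge r\varphi(v_i)/(2K)$. In both cases $g\ge r\varphi(v_i)/(4K)$, so
$$g_i<4\varepsilon g.\tag{2}$$
In particular, no two thin gaps are adjacent.

**Thin gaps are shortcuts.** If $g_i$ is thin, the shortest path from $v_i$ to $v_{i+1}$ is shorter than $\varphi(v_i)/3$. Suppose it bends at a vertex. By Lemma 4.2, both leaves lie on the two edges at that vertex, so the path runs along $\partial P$. As $g_i<L/2$, this gives $g_i\le\ell_i$, a contradiction. Hence the path is a segment, and pieces containing $s_i$ and $s_{i+1}$ form a shortcut.

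Group the two leaves of each thin gap into a *block*, and make every other leaf a block by itself. Keep only the first leaf of each block, and prune the tree accordingly. At least two leaves remain, since $m\ge3$.

Consecutive blocks are separated by a thick gap $g$. By (2), the path between their retained leaves has length $\ell$ with
$$r\ell\le\frac g{1+C\varepsilon}+4\varepsilon g.\tag{3}$$
Every node $x$ on this path or in these two blocks is within $2g/r$ of the first leaf of the thick gap. Hence
$$r\theta\varphi(x)\le\varepsilon g+2\theta g\le2\varepsilon g.\tag{4}$$

**Moving the nodes.** Rounding each node separately would accumulate too much error, so we round them in groups. Root the tree between two consecutive leaves, and mark the root. Going downward, mark a node $v$ if its $d_h$-distance from its nearest marked ancestor exceeds $\theta\varphi(v)$. Move each marked node to the point of $H$ in its cell. Move each unmarked node to the same place as its nearest marked ancestor. Every node $v$ moves by at most $2\theta\varphi(v)$.

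Let $u,v$ be consecutive marked nodes on a downward path, at distance $d$. Then $\theta\varphi(v)<d$ and $\theta\varphi(u)<2d$, so their new distance is at most $(1+3\varepsilon)d$. It follows that a path of length $\ell$ with top node $x$ has new length at most
$$(1+3\varepsilon)(\ell+2\theta\varphi(x)).\tag{5}$$
Make the tree binary by suppressing nodes with one child and inserting edges of length zero. This lengthens no path.

Give each leaf the axiom, at its new position, for the piece or pieces containing its block's labels. By (2) and (4), this axiom extends past the labels by $O(\varepsilon)g$, for either adjacent thick gap $g$. Thus $G_i\ge(1-O(\varepsilon))g$ for the corresponding thick gap. By (3)–(5), the corresponding path has $\rho$-length at most $g/(1+C\varepsilon)+O(\varepsilon)g$. The implicit constants do not depend on $C$, so a large enough $C$ gives the lemma. ∎

### 4.3 Algorithm

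From now on, $W(h)$ refers to the full exit set $\partial P$ at speed $r$. A *constraint* is any tuple $(h,a,b,m)$ with $h\in H$, $a,b\in\mathbb R$, and $m\in\mathbb Z$. It is *true* if every member of $W(h)$ satisfies (1).

Axioms are true. Join preserves truth by composing the two implications, and Move preserves truth by Lemma 3.3(2). Condition (1) is unchanged by
$$(a,b,m)\mapsto(a+L,b+L,m)\qquad\text{and}\qquad(a,b,m)\mapsto(a,b+L,m+k).$$
We identify constraints related in these ways. Each then has a *normal form* with $0\le a<L$ and $1\le m\le k$.

A normal form with $b\ge a+L$ is *trivial*: every configuration obeys it. A normal form with $b<a$ is *absurd*: no configuration obeys it, as its last term below $a$ shows. Overloaded constraints are absurd.

Let $\Gamma$ be the $L$-periodic set of all points $b+jL2^{-t}$, where $b$ is the right endpoint of an axiom, $0\le j\le\lceil20/\varepsilon\rceil$, and $0\le t\le B$. For a suitable polynomial $B$, every point of each interval $[b_i,a_{i+1}]$ in Lemma 4.4 has a point of $\Gamma$ within $\varepsilon G_i/10$ on each side. A *grid constraint* has $a,b\in\Gamma$. Only polynomially many grid constraints are neither trivial nor absurd.

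We maintain a set $\mathcal D$ of true grid constraints, initially the trivial ones. A *left run* is a derivation of the following form.

1. Start from an axiom.
2. Any number of times, move to some $h'\in H$, widening by exactly $\rho(h,h')$, and join a member of $\mathcal D$ on the left.
3. Move once more in the same way, and widen the result to a grid constraint.

A *right run* joins on the right instead. Rounding happens only at the end of a run.

In each round, the algorithm adds the results of all runs to $\mathcal D$. It answers *yes* if an absurd constraint appears, and *no* if $\mathcal D$ stops growing.

**Lemma 4.5.** *The algorithm runs in polynomial time. If it answers yes, the escaper wins at speed $r$. If a tree as in Lemma 4.4 exists, it answers yes.*

*Proof.* There are polynomially many rounds. Within a left run, regard the entries $(h,a,m)$ of the normal form as a state. The value $a$ comes from $\Gamma$ or from an axiom, so there are polynomially many states. Each step changes $b$ by an amount that is independent of $b$.

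For each member of $\mathcal D$, we need only its rightmost translate that can be joined. Among trivial members, we need only those with $b=a+L$. Other choices lead to the same state with a larger $b$. Minimizing $b$ in every state is therefore a shortest-path problem in a graph of polynomial size. The Bellman–Ford algorithm either solves it or finds a reachable negative cycle, and such a cycle yields an absurd constraint. Right runs are symmetric.

Every constraint produced is true. An absurd one shows that some $W(h)$ is empty. By Lemma 3.3(1) some demand is overloaded, and the escaper wins.

Now take a tree as in Lemma 4.4, and regard its root as a right child. Call a node a *turn* if it is the root, a left child of a right child, or a right child of a left child. Derive a constraint at each node, from the leaves upward, by moving the constraints of its children to it and joining them. Round the constraint of each turn outward to $\Gamma$ after moving it to its parent. Round the root's constraint at the end.

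Each internal node has exactly one child that is a turn. Starting from a turn and following the children that are not turns, we go always left or always right until we reach a leaf. Read upward, this path is a run that joins the rounded constraints of lower turns. By induction the algorithm finds the rounded constraint of every turn, or answers yes earlier, provided that all the Joins are legal.

The path from $h_i$ to $h_{i+1}$ descends from its top node in two branches, and each branch changes direction at most once. So the two endpoints advancing into $[b_i,a_{i+1}]$ are rounded at most four times in total. Together they advance by less than $(1-\varepsilon)G_i+4\varepsilon G_i/10<G_i$. For $i<p$, this makes the corresponding Join legal. For $i=p$, it makes the root's interval shorter than $qL$. The root's constraint is therefore overloaded. ∎

*Proof of Theorem 4.1.* A yes answer implies $r\le r_k^*$. Suppose $r_k^*>(1+C'\varepsilon)r$ for a large constant $C'$. Theorem 3.1 and Lemma 4.3, the latter applied at speed $(1+C\varepsilon)r$, give a tree satisfying the hypothesis of Lemma 4.4. Here we use that raising the speed only shrinks $X_0$. By Lemma 4.5 the answer is yes. Binary search over $[1,(nN)^{O(1)}]$, with $\varepsilon$ scaled by a constant, completes the proof. ∎

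## 5 $O(1)$-Approximation for $O(1)$ Pursuers in Any Domain

We now allow any domains as in Section 2, assuming only that $X$ is bounded in $d_z$. Recall $\omega_k$ from the introduction, and set $\omega_k=0$ if there are at most $k$ exits.

### 5.1 Strategies

**Theorem 5.1 (lower bound).** $r_k^*\ge\omega_k/(2k)$.

*Proof.* Let $2kr<\omega<\omega_k$, and take $k+1$ exits with $d_z\ge\omega d_h$ for every pair. Let $M$ be their minimum spanning tree under $d_h$. Choose $\eta>0$ so that $2\eta<(\omega-2kr)\Delta$ for every edge length $\Delta$ of $M$.

The escaper maintains a subtree $M'$, with vertex set $S$ and total length $|M'|$. The invariant is that the escaper stands at a point of $S$, and fewer than $|S|$ pursuers are within $r|M'|+\eta$ of $S$. Initially $M'=M$.

Delete a longest edge of $M'$, of length $\Delta$. By minimality of $M$, the two parts are at $d_h$-distance at least $\Delta$. Their $d_z$-distance is thus at least $\omega\Delta>2(r|M'|+\eta)$. So one part has fewer pursuers within $r|M'|+\eta$ of it than it has vertices. The escaper walks to that part along edges of $M'$ outside it, which preserves the invariant. Eventually $S$ is a single exit with no pursuer within $\eta$. ∎

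**Theorem 5.2 (upper bound).** $r_k^*\le48k\,\omega_k$.

*Proof.* Assume $\omega_k<\infty$, and fix $\omega>\omega_k$. Say that two exits *conflict* if $d_z>\omega d_h$ for that pair. For $Q\subseteq X$, let $\kappa(Q)\le k$ be the largest size of a pairwise conflicting subset of $Q$. We give a winning strategy at speed $48k\omega$.

**Clusters.** Let $t_j=2^jt_0$ with $t_0>0$ small. Choose $J\ge1$ so that $X$ has $d_z$-diameter at most $6\omega t_J$, and put $X_J=X$. Each level $0\le j<J$ is *refreshed* at time $0$ and at the odd multiples of $t_j$. A refresh sets $X_j$ to be the set of exits within $d_h$-distance $3t_j$ of the escaper.

No two levels are refreshed at the same positive time. The latest refreshes of levels $j-1$ and $j$ are always at most $3t_j/2$ apart, so $X_{j-1}\subseteq X_j$ at all times.

The level-$j$ *clusters* are the components of the graph on $X_j$ that joins exits at $d_z$-distance at most $6\omega t_j$. For $j<J$, nonadjacent exits in this graph conflict. Alternate vertices of a shortest path are therefore pairwise conflicting, so such a path has at most $2k-1$ edges. Thus every level-$j$ cluster has $d_z$-diameter at most $12k\omega t_j$.

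Each cluster below level $J$ lies in a *parent* cluster one level higher. Exits in different clusters of one level conflict, so
$$\sum_{Q'\text{ child of }Q}\kappa(Q')\le\kappa(Q).\tag{6}$$

**Teams.** The top cluster has a *team* of all $k$ pursuers. Every other cluster $Q$ has a team of $\kappa(Q)$ pursuers, contained in its parent's team. Teams on the same level are disjoint. At time $0$ this is possible by (6), and each pursuer starts at a point of the lowest cluster whose team contains it.

When level $j$ is refreshed, each new cluster $Q$ inherits the teams of its children. We complete its team with *recruits*: members of its parent's team that belong to no level-$(j-1)$ team. This is possible by (6), applied to $Q$ and to its parent. Each recruit runs to a point of $Q$ and waits there. Nobody else starts to move.

We claim by induction that such a run takes time at most $t_j/2$, and that a waiting pursuer stands in every cluster whose team contains it. A level-$j$ recruit can next be recruited only at a refresh of level $j-1$ or $j$, which is at least $t_j/2$ later. So recruits are always waiting when they are chosen, and hence stand in the parent cluster. That cluster has diameter at most $24k\omega t_j$, which they cover in time $t_j/2$. A pursuer dropped from level $j$ already stands in its level-$(j+1)$ cluster. This proves the claim.

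Any exit occupied by the escaper lies in a level-$0$ cluster. That cluster's team is nonempty, and its members are within $36k\omega t_0$ of the exit. Since $t_0$ is arbitrary, the pursuers win. ∎

### 5.2 Partitions Are Not Enough

Abel et al. ask whether $r_k^*$ is at least a constant times
$$\pi_k=\inf_{\partial P=R_1\cup\dots\cup R_k}\ \max_i\ \sup_{p\ne q\in R_i}\frac{d_z(p,q)}{d_h(p,q)}.$$
By the pigeonhole principle, $\pi_k\ge\omega_k$. The following example rules out a constant independent of $k$, and shows that Theorem 5.1 is tight up to a constant factor.

**Theorem 5.3.** *For every $k\ge31$, there is a simple polygon with $r_k^*=O(\omega_k/k)$ in the moat model.*

*Proof.* Place $m=k+1$ equally spaced points $p_j$ on the unit circle. On each chord $p_jp_{j+1}$, erect an outward isosceles *spike* with legs of length $10$. Two of the points that are $i$ steps apart, with $i\le m/2$, have $d_z=20i$ and $d_h\le2\pi i/m$. Thus $\omega_k\ge10m/\pi$. We show that $r_k^*=O(1)$.

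Parameterize both the circle and the moat uniformly so that $p_j$ has coordinate $j$. One pursuer of speed $5$ can guard the unit disk [A+20, Section 4.4]. Simulate it, with a small tolerance, against the point of the disk nearest to the escaper. Its lifted coordinate $a$ changes at rate at most $m$.

When the escaper is in the spike over $p_jp_{j+1}$, the simulated escaper is within $2\pi/m$ of $p_j$. The simulated pursuer must be able to answer a run to $p_j$, so $a$ is within $6$ of $j$ modulo $m$.

Let $\psi$ equal $i$ on $[i-\frac14,i+\frac14]$ for each integer $i$, and be linear in between. The function
$$F_a(x)=x-\psi\Big(\frac{x-a}m\Big)$$
has slope at least $1-2/m$ and satisfies $F_a(x+m)=F_a(x)+k$. Put the real pursuers at the coordinates $F_a^{-1}(i)$ for $i\in\mathbb Z$. Since $F_a$ is $(2/m)$-Lipschitz in $a$, their speed is $O(1)$.

Every integer at distance less than $m/4$ from $a$, modulo $m$, holds a stationary pursuer. In particular, $p_j$ and $p_{j+1}$ do while the escaper is in their spike. These two pursuers slide along the legs of the spike, matching the escaper's height above the chord. This takes speed at most $2$ and guards every exit. ∎

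## 6 Open Problems

1. Can the running time in Theorem 4.1 be made polynomial in $\log(1/\varepsilon)$ for arbitrary $k\ge2$?
2. Theorems 3.1 and 4.1 do not cover the exterior of a nonconvex polygon, where the pursuers have no cyclic order. Is there an approximation scheme in that model with $k$ part of the input?
3. Is the factor $k$ in Theorem 5.2 necessary?
4. What is the exact critical speed ratio for two pursuers around a disk?
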